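\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{Lossless Reductions of Guaranteed Size for Phylogeny Using the Maximum Compatibility Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the maximum compatibility criterion, a phylogeny is built from all largest sets of mutually compatible characters. For binary characters these are the maximum weight independent sets of a conflict graph. Ye et al.\ [arXiv:2610.18029] shrink this graph without losing any optimum before passing it to a sampler, but their rules carry no bound on the size of what remains.

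We give deterministic polynomial-time lossless reductions whose output size is bounded in terms of the integrality gap $\mu$ of the standard linear relaxation alone. The first leaves $O(\mu^3\log^6(\mu+2))$ vertices, and each residual optimum expands into a 2-CNF formula whose solutions are original optima. This is smaller than the known kernel bounds for this parameter, which retain only one optimum. The second leaves $O(\mu^4\log^8(\mu+2))$ vertices, never increases the number of optima, and reconstructs each original optimum exactly once.

The main tool is a quadratic cut-covering lemma. In any digraph with terminal sets $S$ and $T$, the closest minimum cuts between subsets of $S$ and subsets of $T$ together contain at most $|S||T|$ vertices outside $S$. This improves the cubic bound of Kratsch and Wahlstr\"om and is optimal up to a constant factor.
\end{abstract}

\section{Introduction}
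Phylogenetic trees built from genome sequences are used to follow the spread of pathogens and the emergence of their variants. Real alignments contain columns that cannot all be explained by single mutations on one tree, for example because the same mutation has arisen twice. The maximum compatibility criterion deals with this by discarding as few columns as possible. There are often many equally good choices, so Cherry's algorithm~\cite{Cherry} enumerates them all and reports only the relationships on which they agree.

Ye, Bonfield, Cudby, Durbin and Strelchuk~\cite{Ye} approach this enumeration by combining graph reductions with classical and quantum sampling. Their quantum encoding spends one qubit per vertex, so the size of the residual graph decides which instances can be attempted. Their reductions preserve every optimum and remove $36.1\%$ of the vertices of one SARS-CoV-2 instance. However, they need a vertex of degree at most two, and there are arbitrarily large easy instances on which they do nothing.

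In this work, we show that a lossless reduction can remove all but a part of the graph whose size reflects the difficulty of the instance. We measure difficulty by the gap between the linear programming upper bound and the weight of a known solution. This suits the existing pipeline, in which a good solution is much easier to obtain than the whole optimum set~\cite{Ye}.

The paper proceeds as follows. Theorem~\ref{thm:main} in section~\ref{sect:prelim} states the result, and section~\ref{sect:known} compares it with known kernels. In section~\ref{sect:cuts}, we express independent sets as cuts in a digraph, and in section~\ref{sect:cover} we prove the quadratic cut-covering lemma. We derive a cubic lossless reduction in section~\ref{sect:cubic}, and a quartic one that also controls the number of optima in section~\ref{sect:quartic}. In section~\ref{sect:gap}, we remove the need for a known solution. All of the results are theoretical.

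\section{Preliminaries}\label{sect:prelim}
\subsection{Phylogeny}
The \emph{conflict graph} $G=(V,E)$ has a vertex for each class of merged binary characters and an edge for each incompatible pair. The weight $w(v)$ is the positive integer counting the columns merged into $v$. The total weight is therefore at most the length of the alignment, and ``polynomial'' will mean polynomial in $w(V)$. When the data contain ambiguous states, Cherry's algorithm solves the following problem repeatedly. We consider a single call.

\begin{defi}[The Optimum Enumeration Problem]
Given $G$ and $w$, list the family $\M(G)$ of independent sets of maximum weight. We write $\alpha(G)$ for this weight.
\end{defi}

\begin{defi}[The Gap]
Let $\alpha^*(G)$ be the maximum of $\sum_v w(v)x_v$ over $x\in[0,1]^V$ with $x_u+x_v\le1$ for all $uv\in E$. The \emph{gap} of an independent set $I$ is $g=\alpha^*(G)-w(I)$. The \emph{integrality gap} of $G$ is $\mu=\alpha^*(G)-\alpha(G)$.
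\end{defi}

\subsection{Preprocessing}
The reductions in~\cite{Ye} are lossless in the sense that the original optima are easy to recover from the residual ones. Let us make this precise.

\begin{defi}[Lossless Reduction]
A \emph{lossless reduction} computes a graph $G'$ and a reconstruction record in polynomial time. From the record and any $J'\in\M(G')$, one can list with polynomial delay a nonempty family $\mathrm{Lift}(J')\subseteq\M(G)$, and the union of these families is $\M(G)$. The reduction is \emph{strict} if the families are pairwise disjoint.
\end{defi}

A strict reduction satisfies $|\M(G')|\le|\M(G)|$. With a bound on the size of $G'$, it is a polynomial-delay enumeration kernel in the sense of Golovach et al.~\cite{Golovach}.

\begin{theorem}\label{thm:main}
Suppose we are given $G$, $w$ and an independent set of gap $g$.
\begin{enumerate}
\item[(a)] There is a lossless reduction to an unweighted graph with at most $2g(4g+1)^2$ vertices. Each family $\mathrm{Lift}(J')$ is the solution set of an explicit 2-CNF formula.
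\item[(b)] There is a strict lossless reduction to an unweighted graph with at most $4g(4g+1)(8g^2+1)$ vertices.
\item[(c)] An independent set with $g=O(\mu\log^2(\mu+2))$ can be found from $G$ and $w$ alone.
\end{enumerate}
All three algorithms are deterministic and run in polynomial time.
\end{theorem}

\section{Classical Kernels}\label{sect:known}
Most reduction rules for independent sets retain just one optimum; see~\cite{Grossmann} for a survey. Strong crown reductions~\cite{Chlebik} retain them all. Bougeret et al.~\cite{BGSS} give an enumeration kernel with $2k$ vertices for the more general task of listing all vertex covers of size at most $k$. For us, $k$ is the number of discarded columns. In a more permissive model, Bougeret, Gomes and Sau~\cite{BGS} treat the feedback vertex number and the deletion distance to certain other minor-closed classes.

The integrality gap is at most the weight of any vertex set whose removal leaves a bipartite graph, since the relaxation is exact on bipartite graphs. It is thus at most $k$ and at most the weight of any feedback vertex set, and it can be far smaller. For example, take $q$ copies of the cube graph with unit weights, mark a vertex in each, and join consecutive marked vertices. This connected graph has at least $2^{q/2}$ optima. Its minimum degree is three, no two vertices have the same neighbours, and every vertex lies in some optima but not all. Hence no rule of~\cite{Cherry,Ye} applies, and $2k$ equals the number of vertices. However, $\mu=0$, so Theorem~\ref{thm:main} returns the empty graph. When $\mu$ is comparable to $k$, the bound $2k$ is the better one.

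For the task of finding one optimum, Kratsch and Wahlstr\"om~\cite{KW} obtained a randomised kernel polynomial in $\mu$, through a kernel for \textsc{Almost 2-SAT} whose number of variables is of degree six in the parameter. Kratsch~\cite{Kratsch} extended polynomial kernelisation to a still smaller parameter, and Koana and Kumabe~\cite{KK} recently derandomised the method of~\cite{KW}. We know of no earlier enumeration kernel polynomial in $\mu$.

We follow the two steps of~\cite{KW}: select a few representative conflicts, and then preserve the minimum cuts that lead to them. The second step rests on their cut-covering lemma. For terminal sets $S,T$ with connectivity $\lambda$, it finds $O(|S||T|\lambda)$ vertices that contain a minimum $(A,B)$-cut for all $A\subseteq S$ and $B\subseteq T$. The deterministic version in~\cite{KK} is also cubic, and to our knowledge no better bound was known for general digraphs (see also~\cite{ESW}). He, Li and Wahlstr\"om~\cite{HLW} reached a quadratic bound for acyclic digraphs, but our digraphs have cycles. With the cubic lemma, the two steps leave $O(g^4)$ vertices even for a single optimum. Our quadratic lemma gives the exponent three in Theorem~\ref{thm:main}(a). It also covers the \emph{closest} minimum cuts, which is what we need for Theorem~\ref{thm:main}(b).

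\section{Cut Formulation}\label{sect:cuts}
First, let us remove the weights. Replace each vertex $v$ by $w(v)$ pairwise nonadjacent copies, joined to all copies of its neighbours. A maximum independent set takes all copies of $v$ or none, so the optima correspond one to one. Averaging over copies shows that $\alpha^*$ is unchanged. From now on $G$ is unweighted, $I$ is the given independent set, and $C=V\setminus I$.

Next, we remove a strong crown~\cite{Chlebik}. Take a maximum matching between $I$ and $C$. Let $I_0\subseteq I$ and $C_0\subseteq C$ be the vertices reached by alternating paths from the unmatched vertices of $I$. Then $N(I_0)=C_0$, and $C_0$ is matched into $I_0$. Suppose an independent set $J$ has $C_1=J\cap C_0\neq\emptyset$. On a shortest alternating path to $C_1$, the penultimate vertex is a neighbour of $C_1$ that is not matched into $C_1$. So $|N(C_1)\cap I_0|>|C_1|$, and $(J\setminus C_1)\cup I_0$ is a larger independent set. Therefore every optimum avoids $C_0$ and contains $I_0$. We record $I_0$ and delete $I_0\cup C_0$. This lowers $|I|$ by $|I_0|$ and $\alpha^*$ by at least $|I_0|$, so the gap does not increase.

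Every vertex of $I$ is now matched. Write $\bar c\in I$ for the partner of a matched vertex $c\in C$, and let $S\subseteq C$ be the set of unmatched vertices. Since $\alpha^*(G)\ge|V|/2$,
\begin{equation}\label{eq:r}
r:=|S|=|V|-2|I|\le 2g .
\end{equation}
Define a digraph $D$ on $C$ with an arc $c\to d$ whenever $d\notin S$, $d\ne c$ and $c$ is adjacent to $\bar d$. In any digraph, let $N^+(R)$ be the set of out-neighbours of vertices of $R$, and define the \emph{boundary} of $R$ with respect to a source set $A$ by
\[
\partial_A R=(A\cup N^+(R))\setminus R .
\]
For $R\subseteq C$, put $J(R)=R\cup(I\setminus N(R))$. The neighbours of $R$ in $I$ are exactly the vertices $\bar d$ with $d\in(R\cup\partial_SR)\setminus S$. There are $|R|+|\partial_SR|-r$ of them, so
\begin{equation}\label{eq:size}
|J(R)|=|C|-|\partial_SR| .
\end{equation}
Moreover, $J(R)$ misses both $c$ and $\bar c$ exactly when $c\in\partial_SR$. The set $J(R)$ is independent whenever $R$ is, and every optimum $J$ equals $J(J\cap C)$. Our task is thus to enumerate the independent subsets of $C$ with smallest boundary.

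\subsection{Closest Cuts}
For the rest of section~\ref{sect:cuts}, $D$ may be any digraph without loops and $S$ any set of its vertices. An \emph{$(A,B)$-cut} is a vertex set meeting every path from $A$ to $B$, including paths of length zero. By Menger's theorem, its minimum size $\lambda(A,B)$ is the maximum number of disjoint paths from $A$ to $B$. Following~\cite{KW}, a set $X$ is \emph{closest to $A$} if it is the only $(A,X)$-cut of size at most $|X|$. We need the following standard facts.

\begin{lemma}\label{lem:closest}
The minimum of $|\partial_AR|$ over sets $R$ disjoint from $B$ is $\lambda(A,B)$. There are minimisers $R^-$ and $R^+$ with $R^-\subseteq R\subseteq R^+$ for every minimiser $R$. The minimum cut $\partial_AR^-$ is closest to $A$, and $R^-$ is the set reachable from $A$ after deleting it. The minimum cut $\partial_AR^+$ is closest to $B$ in the reversed digraph.
\end{lemma}
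\begin{proof}
On a path from $A$, the first vertex outside $R$ lies in $\partial_AR$, so $\partial_AR$ is an $(A,B)$-cut. Conversely, after deleting a cut, the set reachable from $A$ avoids $B$ and has its boundary inside the cut. This gives the minimum. The function $|\partial_AR|=|A\cup R\cup N^+(R)|-|R|$ is submodular, so its minimisers are closed under union and intersection.

Let $X=\partial_AR^-$, and let $X_1$ be an $(A,X)$-cut with $|X_1|\le|X|$. The set $R_1$ reachable from $A$ in $D-X_1$ avoids $X$, so $R_1\subseteq R^-$. As $\partial_AR_1\subseteq X_1$, it is a minimiser. Hence $R_1=R^-$ and $X_1=X$.

Now let $X=\partial_AR^+$, let $X_1$ be an $(X,B)$-cut with $|X_1|\le|X|$, and let $R_1$ be the set reachable from $X$ in $D-X_1$. Then $R^+\cup R_1$ avoids $B$ and has its boundary inside $X_1$. It is a minimiser, so it equals $R^+$, and again $X_1=X$.
\end{proof}

We call $R^-$ and $R^+$ the smallest and largest minimisers for $(A,B)$.

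\subsection{Walk Matrices}
We detect cuts through the ranks of matrices of walk sums, an idea going back to Mason~\cite{Mason}. Let $D$ have $n$ vertices. Form $D^+$ by adding, for each vertex $u$, a copy $\hat u$ with the same in-neighbours and no outgoing arcs. Put
\[
m=2n,\qquad \ell=2m^2(n^2+1)+1,\qquad \ell_0=\ell-m^2 .
\]
Since $\ell_0^2/\ell^2\ge1-2m^2/\ell>1-1/(n^2+1)$, we have
\begin{equation}\label{eq:round}
p\,\ell^2/\ell_0^2<p+1\qquad\text{for all integers }0\le p\le n^2 .
\end{equation}
Let $\Omega$ be a rational matrix of $\ell\times\ell$ blocks indexed by pairs of vertices of $D^+$, where $\Omega[u,v]=0$ unless $u\to v$. For an indeterminate $\eps$, set
\[
\Gamma=(\Id-\eps\Omega)^{-1}=\sum_{j\ge0}\eps^j\Omega^j .
\]
The block $\Gamma[u,v]$ is a sum over the walks from $u$ to $v$. We write $\Gamma[X,Y]$ for the submatrix with block rows $X$ and block columns $Y$.

\begin{lemma}\label{lem:weights}
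In deterministic polynomial time, one can compute $\Omega$ and a rational $\eps_0>0$ such that the walk sums converge absolutely at $\eps_0$, and $\Phi=\Gamma|_{\eps=\eps_0}$ satisfies
\[
\rank\Phi[X,Y]\ge\ell\,\lambda(X,Y)-m^2\qquad\text{for all }X,Y\subseteq V(D^+).
\]
Consequently, the same bound holds for $\Gamma[X,Y]$ over $\Q(\eps)$.
\end{lemma}

This is a variant of the construction of Koana and Kumabe~\cite{KK}, and we prove it in Appendix~\ref{app}. The blocks serve only to avoid randomness. On a first reading, one may picture generic scalar arc weights and $\ell=\ell_0=1$. The next lemma is the block form of \cite[Proposition~1]{KW}.

\begin{lemma}\label{lem:test}
Let $A\subseteq S$, and let $X$ be closest to $A$ in $D$. There is a rational matrix $\xi$ such that, for every vertex $u$ of $D^+$, the matrix $\xi\Phi[S,u]$ has rank at least $\ell_0$ if $u$ is reachable from $A$ in $D^+-X$, and is zero otherwise.
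\end{lemma}
\begin{proof}
Let the rows of $\xi$ be a basis of the left null space of $\Phi[A,X]$, padded with zeros on $S\setminus A$. If $u$ is not reachable, then every walk from $A$ to $u$ meets $X$. Splitting each walk at its last visit to $X$ shows that the columns of $\Phi[A,u]$ lie in the column space of $\Phi[A,X]$, so $\xi\Phi[S,u]=0$.

If $u$ is reachable, then $\lambda(A,X\cup\{u\})>|X|$. Indeed, a cut of size at most $|X|$ would equal $X$ by closeness, and $X$ does not separate $u$ from $A$. Lemma~\ref{lem:weights} now gives
\[
\rank\xi\Phi[S,u]=\rank\Phi[A,X\cup\{u\}]-\rank\Phi[A,X]\ge\ell-m^2 . \qedhere
\]
\end{proof}

\subsection{A Quadratic Cut Cover}\label{sect:cover}
To single out a vertex $v$ of a cut, one must distinguish it from the vertices before the cut, those beyond it, and the other vertices on it. Kratsch and Wahlstr\"om~\cite{KW} use one tensor factor for each task, which gives their cubic bound. He, Li and Wahlstr\"om~\cite{HLW} use two factors and a topological ordering. We keep their two factors and replace the ordering by the order of vanishing at $\eps=0$. Every walk from an earlier vertex to the cut picks up a factor of $\eps$, whether or not the digraph has cycles. It is important that $\eps$ appears in only one of the two factors.

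\begin{theorem}\label{thm:cover}
Given a digraph $D$ and vertex sets $S,T$, one can compute in deterministic polynomial time a set $P$ with $|P|\le|S||T|$ and the following property. For all $A\subseteq S$ and $B\subseteq T$, if $X$ is a minimum $(A,B)$-cut closest to $A$, then $X\setminus A\subseteq P$.
\end{theorem}
\begin{proof}
Let $\Oo\subset\Q(\eps)$ be the ring of rational functions with no pole at $0$. It contains all entries of $\Gamma$. For each $u\in V(D)$, form the Kronecker product
\[
\Psi_u=\Phi[S,\hat u]\otimes\Gamma[u,T]^{\mathsf T},
\]
which has $|S||T|\ell^2$ rows and $\ell^2$ columns. Let $\Psi$ consist of these blocks placed side by side.

\emph{Choosing $P$.} We compute a linearly independent set $Q$ of columns of $\Psi$ such that every column is a combination of $Q$ with coefficients in $\Oo$. To do so, multiply $\Psi$ by $\det(\Id-\eps\Omega)$ and keep a maximal independent set of rows, say $p$ of them. This preserves the linear relations between columns, and the entries become polynomials of degree at most $m\ell$. Start from any column basis. By Cramer's rule, if a coefficient in the expansion of some column has a pole at $0$, then the corresponding exchange lowers the order of vanishing of the basis determinant at $0$. This order lies between $0$ and $pm\ell$, so the process ends after polynomially many exchanges. Each step evaluates minors of one fixed polynomial matrix, and so takes polynomial time.

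Let $P$ be the set of vertices $u$ for which at least $\ell_0^2$ columns of $\Psi_u$ belong to $Q$. Since $|Q|\le|S||T|\ell^2$, inequality~\eqref{eq:round} gives $|P|\le|S||T|$.

Now fix $A,B,X$ as in the statement and $v\in X\setminus A$. Let $R$ be the set reachable from $A$ in $D-X$. By Menger's theorem there are $|X|$ disjoint paths from $A$ to $B$, each meeting $X$ once. In particular, $\lambda(X,B)=|X|$, and $v$ has an in-neighbour in $R$.

\emph{The first factor.} Take $\xi$ from Lemma~\ref{lem:test}. A copy $\hat u$ is reachable in $D^+-X$ exactly when $u$ has an in-neighbour in $R$. Hence
\begin{equation}\label{eq:first}
\rank\xi\Phi[S,\hat v]\ge\ell_0,\qquad \xi\Phi[S,\hat u]=0\quad\text{for }u\notin R\cup X .
\end{equation}
None of the matrices $\xi\Phi[S,\hat u]$ depends on $\eps$.

\emph{The second factor.} By Lemma~\ref{lem:weights}, the column space of $\Gamma[X,B]$ has codimension at most $m^2$. It therefore meets the $\ell$-dimensional coordinate subspace of $v$ in dimension at least $\ell_0$. So there is a matrix $\eta$ over $\Q(\eps)$, with $\ell_0$ columns and with zero rows on $T\setminus B$, such that $\Lambda=\Gamma[v,T]\eta$ has rank $\ell_0$ and
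\begin{equation}\label{eq:second}
\Gamma[x,T]\eta=0\quad\text{for }x\in X\setminus\{v\}.
\end{equation}
Choose an $\ell_0\times\ell_0$ submatrix of $\Lambda$ whose determinant has least order at $0$, and multiply $\eta$ on the right by its inverse. Then $\Lambda$ contains an identity submatrix and, by Cramer's rule, has all its entries in $\Oo$. Thus $\Lambda$ has rank $\ell_0$ at $\eps=0$.

For $u\in R$, every walk from $u$ to $B$ meets $X$. Splitting at the first visit to $X$ gives
\[
\Gamma[u,B]=\sum_{x\in X}\Pi[u,x]\,\Gamma[x,B],\qquad
\Pi=\eps\,(\Id-\eps\Omega[X^c,X^c])^{-1}\Omega[X^c,X],
\]
where $X^c=V(D^+)\setminus X$. The entries of $\Pi$ lie in $\eps\Oo$. Therefore
\begin{equation}\label{eq:third}
\Gamma[u,T]\eta=\Pi[u,v]\Lambda\quad\text{has entries in }\eps\Oo\text{ for }u\in R .
\end{equation}

\emph{Combining the factors.} Let $\Theta=\xi\otimes\eta^{\mathsf T}$, so that
\[
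\Theta\Psi_u=\bigl(\xi\Phi[S,\hat u]\bigr)\otimes\bigl(\Gamma[u,T]\eta\bigr)^{\mathsf T}.
\]
By \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third}, every $\Theta\Psi_u$ has entries in $\Oo$. At $\eps=0$, it vanishes for $u\ne v$ and has rank at least $\ell_0^2$ for $u=v$. Write each column of $\Psi_v$ as a combination of $Q$ with coefficients in $\Oo$, apply $\Theta$, and set $\eps=0$. Only the members of $Q$ taken from $\Psi_v$ survive, and their images must span a space of dimension at least $\ell_0^2$. Hence $v\in P$.
\end{proof}

The bound is tight up to a constant factor, by an example from~\cite{KW}. Group the sources into pairs and the sinks into pairs, and connect each source pair to each sink pair through a separate middle vertex. Each of the $|S||T|/4$ middle vertices is then the unique minimum cut for its two pairs.

\section{Lossless Preprocessing}
We return to the digraph $D$ on $C$, with its $r$ sources $S$. Let $G_0$ be the bipartite graph obtained from $G$ by deleting all edges inside $C$.

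\subsection{Selecting the Conflicts}
Only a few of the edges inside $C$ are needed to determine the optimum value. This is the representative pairs argument of~\cite{KW}, which builds on Lov\'asz~\cite{Lovasz}. We use the greedy block selection of~\cite{KK}.

\begin{lemma}\label{lem:edges}
One can compute in polynomial time a set $E^*$ of at most $r^2$ edges of $G[C]$ with the following property. Let $X$ be closest to $S$, and let $R$ be the set reachable from $S$ in $D-X$. If $R$ contains no edge of $E^*$, then $R$ is independent in $G$.
\end{lemma}
\begin{proof}
Scan the edges $uv$ of $G[C]$. Select $uv$ if the columns of $\Phi[S,u]\otimes\Phi[S,v]$ increase the dimension of the span of the previously selected blocks by at least $\ell_0^2$. The ambient dimension is $r^2\ell^2$, so by~\eqref{eq:round} at most $r^2$ edges are selected.

Take $\xi$ from Lemma~\ref{lem:test} with $A=S$. If $R$ contains no selected edge, then $\xi\otimes\xi$ annihilates every selected block. It maps the block of any edge inside $R$ to a matrix of rank at least $\ell_0^2$. Such an edge would have been selected, so none exists.
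\end{proof}

Let $G^*$ be $G_0$ together with $E^*$. Let $Z$ be the set of endpoints of $E^*$, so that $|Z|\le2r^2$. We call $J\cap Z$ the \emph{trace} of $J$, and we put $\kappa=|C|-\alpha(G)$. The next lemma says that the traces are all we need to recover.

\begin{lemma}\label{lem:formula}
We have $\alpha(G^*)=\alpha(G)$, and hence $\M(G)\subseteq\M(G^*)$. Let $J^*\in\M(G^*)$ and $Y=Z\setminus J^*$. Then $\lambda(S,Y)=\kappa$, and $J^*\cap C$ is a minimiser for $(S,Y)$. The family $\{J\in\M(G):J\cap Y=\emptyset\}$ is nonempty, and it is the solution set of a 2-CNF formula $F_Y$ computable from $Y$ in polynomial time.
\end{lemma}
\begin{proof}
The set $Y$ meets every edge of $E^*$. By Lemmas~\ref{lem:closest} and~\ref{lem:edges}, the smallest minimiser $R^-$ for $(S,Y)$ is therefore independent in $G$. Since $J^*\cap C$ avoids $Y$, equation~\eqref{eq:size} gives
\[
\alpha(G)\ge|J(R^-)|=|C|-\lambda(S,Y)\ge|C|-|\partial_S(J^*\cap C)|=\alpha(G^*)\ge\alpha(G).
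\]
Equality holds throughout, which proves everything except the existence of $F_Y$.

By~\eqref{eq:size} again, $\alpha(G_0-Y)=|C|-\lambda(S,Y)=\alpha(G)$. Take a maximum matching of the bipartite graph $G_0-Y$. By K\H{o}nig's theorem, its edges and its unmatched vertices partition $V\setminus Y$ into exactly $\alpha(G)$ parts. An independent set of $G-Y$ has size $\alpha(G)$ if and only if it meets every part. So $F_Y$ has a clause $\neg y$ for each $y\in Y$, a clause $\neg u\vee\neg v$ for each edge $uv$ of $G$, and a clause of length one or two for each part.
\end{proof}

Satisfiability of a 2-CNF formula can be tested in linear time~\cite{APT}. Its solutions can therefore be listed in lexicographic order with polynomial delay, by branching on the variables and abandoning unsatisfiable branches. A formula for the present graph becomes one for the weighted input by fixing the deleted crown and identifying the copies of each vertex.

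\subsection{Eliminating Matched Pairs}
If we insist that a solution contains one of $c$ and $\bar c$, then both vertices can be replaced by the conflicts they imply. This is the independent set form of the bypassing operation in~\cite{KW}.

Let $H$ be $G$ or $G^*$, and let $S\subseteq K\subseteq C$. We keep the vertices $V_K=K\cup\{\bar c:c\in K\setminus S\}$ and eliminate the pairs indexed by $U=C\setminus K$. Call an independent set of $H$ \emph{regular} if it contains $c$ or $\bar c$ for every $c\in U$. In particular, an independent set $J(R)$ is regular whenever $\partial_SR\subseteq K$.

For $u\in K$, let $\cl(u)$ consist of $u$ and all vertices reached from $u$ by paths in $D$ whose later vertices lie in $U$. For $u\in V_K\cap I$, let $\cl(u)=\{u\}$. The graph $H/K$ has as its vertices those $u\in V_K$ for which $\cl(u)$ is independent in $H$. Two such vertices $u,v$ are adjacent when $\cl(u)\cup\cl(v)$ is not independent in $H$.

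\begin{lemma}\label{lem:elim}
If some member of $\M(H)$ is regular, then
\[
\M(H/K)=\{J\cap V_K: J\in\M(H)\text{ is regular}\}.
\]
\end{lemma}
\begin{proof}
Let $J$ be regular. If $u\in J\cap C$ and $u\to d\in U$, then $\bar d\notin J$, so $d\in J$. Hence $\cl(u)\subseteq J$ for all $u\in J\cap V_K$, and $J\cap V_K$ is independent in $H/K$.

Conversely, let $J'$ be independent in $H/K$. Then $L=\bigcup_{u\in J'}\cl(u)$ is independent in $H$. For $d\in U\setminus L$, the vertex $\bar d$ has no neighbour $u\in L$, since the arc $u\to d$ would put $d$ in $L$. Adding all these vertices $\bar d$ to $L$ gives a regular independent set whose intersection with $V_K$ is $J'$.

The independent sets of $H/K$ are thus exactly the restrictions of the regular ones. Each restriction removes exactly $|U|$ vertices, and the claim follows.
\end{proof}

\subsection{A Cubic Reduction}\label{sect:cubic}
It remains to choose $K$ so that the trace of every optimum survives. In $G^*$, we can move the cut as far from the sources as possible, since all conflicts inside $C$ lie within $Z$.

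\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Theorem~\ref{thm:cover} to the reverse of $D$, with sources $Z$ and sinks $S$. This gives a set $P$ with $|P|\le2r^3$. Put $K=S\cup Z\cup P$ and $G'=G^*/K$. Then $G'$ has at most $2|K|-r\le r(2r+1)^2$ vertices, and~\eqref{eq:r} gives the stated bound.

Let $J\in\M(G)$ and $Y=Z\setminus J$, and let $R^+$ be the largest minimiser for $(S,Y)$. By Lemma~\ref{lem:formula}, $R^+$ contains $J\cap C$. It avoids $Y$, so it has the same trace as $J$ and is independent in $G^*$. Its boundary has size $\kappa$, so $J(R^+)\in\M(G^*)$. By Lemma~\ref{lem:closest} and Theorem~\ref{thm:cover}, $\partial_SR^+\subseteq Y\cup P\subseteq K$, so $J(R^+)$ is regular.

Lemma~\ref{lem:elim} now shows that every $J'\in\M(G')$ has the trace of a member of $\M(G^*)$. Define $\mathrm{Lift}(J')$ to be the solution set of $F_{Z\setminus J'}$. By Lemma~\ref{lem:formula}, this is a nonempty subfamily of $\M(G)$. Finally, the arbitrary optimum $J$ above belongs to the lift of $J(R^+)\cap V_K$.
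\end{proof}

Since $\alpha(G)=\alpha(G')+|U|$, this reduction is also a kernel for the ordinary optimisation problem.

\subsection{Controlling the Number of Optima}\label{sect:quartic}
The graph $G^*$ may have more optima than $G$, which is undesirable when they are collected by sampling. For a strict reduction we keep all conflicts. Moving the cut away from the sources could now create a conflict, so we move it towards them, and add new sources to hold the trace in place.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Form $D^\circ$ from $D$ by adding, for each $z\in Z$, a vertex $z^\circ$ with arcs to $z$ and to all out-neighbours of $z$. Write $A^\circ=\{z^\circ:z\in A\}$ for $A\subseteq Z$. Theorem~\ref{thm:cover}, applied to $D^\circ$ with sources $S\cup Z^\circ$ and sinks $Z$, gives a set $P$ with $|P|\le(r+2r^2)\,2r^2$. Put $K=S\cup Z\cup(P\cap C)$ and $G'=G/K$. Then $G'$ has at most $2|K|\le2r(2r+1)(2r^2+1)$ vertices, as required.

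\emph{Every optimum shares its trace with a regular optimum.} Let $J\in\M(G)$, $R=J\cap C$, $A=J\cap Z$ and $Y=Z\setminus J$. Let $\tilde R$ be the smallest minimiser for $(S\cup A^\circ,Y)$ in $D^\circ$, let $X$ be its boundary, and put $R_0=\tilde R\cap C$.

The set $R\cup A^\circ$ avoids $Y$, and its boundary with respect to $S\cup A^\circ$ is $\partial_SR$. Hence $|X|\le\kappa$. On the other hand, $X\supseteq\partial_SR_0$, and $|\partial_SR_0|\ge\lambda(S,Y)=\kappa$. Therefore $X=\partial_SR_0$ has size $\kappa$, and $R\cup A^\circ$ is a minimiser. It follows that $R_0\subseteq R$, so $R_0$ is independent and $J(R_0)\in\M(G)$. Since $X\subseteq C$, Theorem~\ref{thm:cover} gives $X\subseteq K$, so $J(R_0)$ is regular.

The inclusion $X\subseteq C$ also forces $A^\circ\subseteq\tilde R$, so $A\cup N^+(A)\subseteq R_0\cup X$. Hence $\partial_S(R_0\cup A)\subseteq X\setminus A$. As $R_0\cup A$ avoids $Y$, this boundary has at least $\kappa=|X|$ vertices. Thus $A\cap X=\emptyset$ and $A\subseteq R_0$, so $J(R_0)$ has trace $A$.

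\emph{Reconstruction.} By Lemma~\ref{lem:elim}, $\M(G')$ consists of the restrictions of the regular optima. Assign each regular optimum $J$ to $J\cap V_K$. Assign each irregular optimum with trace $A$ to $J_A\cap V_K$, where $J_A$ is the lexicographically first regular optimum with trace $A$. Let $\mathrm{Lift}(J')$ be the family assigned to $J'$. These families are nonempty and partition $\M(G)$.

To list $\mathrm{Lift}(J')$, put $A=J'\cap Z$. The optima with trace $A$ are the solutions of $F_{Z\setminus A}$ together with unit clauses for $A$. Regularity is expressed by the clauses $c\vee\bar c$ for $c\in U$. We can therefore compute $J_A$, and we can list the regular members of $\mathrm{Lift}(J')$ after fixing the variables in $V_K$.

If $J'=J_A\cap V_K$, we also list the irregular optima with trace $A$. Fix an order on $U$, and group them by the first $c\in U$ for which both $c$ and $\bar c$ are absent. The group of $c$ is described by the extra clauses $\neg c$, $\neg\bar c$, and $d\vee\bar d$ for all earlier $d$. In total we list the disjoint solution sets of at most $|U|+1$ formulas in 2-CNF, which takes polynomial delay.
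\end{proof}

\subsection{Improving the Initial Solution}\label{sect:gap}
Any heuristic can supply $I$, and its quality affects only the size of $G'$. For a guarantee in terms of $\mu$, we approximate a clause deletion problem, as in~\cite{KW}, and iterate. We use the following result of Klein, Plotkin, Rao and Tardos~\cite{KPRT}. Given a digraph and $k$ vertex pairs, consider the smallest set of arcs whose removal leaves no pair inside one strongly connected component. It can be approximated within a factor $O(\log^2(k+2))$ in deterministic polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Remove the weights as before. Compute a half-integral optimum of the relaxation, let $V_1$ be its vertices of value $1$, and let $H$ be the graph induced by its vertices of value $1/2$. The Nemhauser--Trotter theorem~\cite{NT} gives $\alpha(G)=|V_1|+\alpha(H)$, so $\mu=|V(H)|/2-\alpha(H)$.

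The all-$1/2$ vector is optimal for $H$, so by duality $H$ has a fractional perfect matching. An extreme one partitions $V(H)$ into edges and some number $q$ of odd cycles. Then $\alpha(H)\le(|V(H)|-q)/2$, so $q\le2\mu$. Let $M$ be a matching that covers all of $H$ except one vertex of each cycle, and let $H'=H[V(M)]$. Some independent set of $H'$ misses at most $|M|-\alpha(H)+q=\mu+q/2\le2\mu$ edges of $M$. Conversely, if an independent set $J$ of $H'$ misses $k$ edges of $M$, then $V_1\cup J$ has gap $k+q/2\le k+\mu$.

Take a hard clause $\neg u\vee\neg v$ for each edge of $H'$, and a soft clause $u\vee v$ for each edge of $M$. Form the implication digraph, in which a clause $a\vee b$ gives the arcs $\neg a\to b$ and $\neg b\to a$. A 2-CNF formula is unsatisfiable exactly when some strongly connected component contains a literal and its negation~\cite{APT}, and such a component is closed under negation.

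Suppose the current $J$ misses $k\ge1$ edges of $M$. Consider the $2k$ pairs $\{u,\neg u\}$ with $u$ an endpoint of a missed edge. Deleting at most $2\mu$ soft clauses makes the formula satisfiable, so these pairs can be separated by at most $4\mu$ arcs. We can therefore find $O(\mu\log^2(k+2))$ arcs that separate them. Each hard arc leaves a positive literal, which has a single incoming arc, and that arc is soft. Replacing each chosen hard arc by this soft arc keeps the pairs separated. Delete the soft clauses of the chosen arcs.

The remaining formula is satisfiable. Otherwise it has a component closed under negation, and some arc of this component leads from a literal true under $J$ to one false under $J$. This arc comes from a missed edge, so the component contains one of our pairs, a contradiction.

A satisfying assignment is an independent set missing $O(\mu\log^2(k+2))$ edges of $M$. Start from $J=\emptyset$ and repeat for as long as $k$ decreases. At the end $k=O(\mu\log^2(k+2))$, which implies $k=O(\mu\log^2(\mu+2))$.
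\end{proof}

\section{Discussion and Outlook}
We have shown that the enumeration problem in maximum compatibility phylogeny reduces, without losing any optimum, to a graph whose size is polynomial in the integrality gap. With the encoding of~\cite{Ye}, $O(\mu^3\log^6(\mu+2))$ qubits therefore suffice, however many characters the alignment has or the criterion discards. The strict reduction has a larger size bound, but the sampler never has more optima to collect than before.

Reconstruction can also avoid listing the original optima. For unambiguous characters, the strict consensus consists of the splits that occur in every optimum. By Theorem~\ref{thm:main}(a), a vertex $v$ lies in every optimum exactly when $F_{Z\setminus J'}\wedge\neg v$ is unsatisfiable for all $J'\in\M(G')$. One residual optimum for each trace is enough for this test. As in~\cite{Ye}, the result is exact only if the residual solver has missed none of them.

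The rules of~\cite{Ye} can still be run first. Each removes a vertex $v$ whose neighbours form a clique, and subtracts $w(v)$ from their weights. This lowers $\alpha$ by $w(v)$. It lowers $\alpha^*$ by at least as much, because a fractional solution extends by $x_v=1-\max_{u\in N(v)}x_u$. Discarding vertices of nonpositive weight changes neither quantity, so $\mu$ does not increase.

These are asymptotic guarantees, and we have not implemented the reductions. The deterministic construction uses very large matrices, eliminating pairs can add edges, and on graphs with a few hundred vertices the size bounds are informative only for very small gaps. Measuring the gaps of the SARS-CoV-2 instances would be the first step towards a practical assessment. On the theoretical side, Theorem~\ref{thm:cover} is optimal up to a constant factor, but we do not know whether the exponents in Theorem~\ref{thm:main} are. In particular, it remains open whether a strict reduction of cubic size exists.

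\appendix
\section{Explicit Arc Weights}\label{app}
Here we prove Lemma~\ref{lem:weights}. The method of counting the roots of a Wronskian is that of Kopparty and Saraf~\cite{KS}, who simplified the matching criterion of Chatterjee et al.~\cite{CGGRT}. Koana and Kumabe~\cite{KK} applied it to disjoint paths. We need a version with square blocks, so that the resulting matrices are walk sums.

Number the vertices of $D^+$ as $1,\dots,m$, and identify $\Q^\ell$ with the polynomials of degree less than $\ell$. Let $M_{uv}$ be the $\ell\times\ell$ matrix that sends $f$ to the first $\ell$ Taylor coefficients of $x^{v\ell}f(x)$ at $x=u$. It is invertible, because $u\neq0$ and a nonzero $f$ cannot vanish to order $\ell$. For each arc $u\to v$, set
\[
\Omega[u,v]=-M_{uu}^{-1}M_{uv}.
\]
Let $1/\eps_0$ be one plus the sum of the absolute values of the entries of $\Omega$. All of these numbers have polynomial bit length, and the walk sums converge absolutely at $\eps_0$.

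Fix $X,Y$ and take $\lambda(X,Y)$ disjoint paths from $X$ to $Y$. By passing to a submatrix, we may assume that $X$ is the set of their first vertices and $Y$ the set of their last vertices. For $u\notin Y$, let $\pi(u)$ be the successor of $u$ on its path, or $u$ itself if $u$ is on no path. Then $\pi$ is a bijection from $V(D^+)\setminus Y$ to $V(D^+)\setminus X$.

We must show that the square matrix $\Phi[X,Y]$ has nullity at most $m^2$. Extend a null vector $y$ by zeros, and put $f=\Phi y$. The map $y\mapsto f$ is injective, $f$ vanishes on $X$, and $(\Id-\eps_0\Omega)f=y$ vanishes outside $Y$. In terms of the polynomials $h_v=x^{v\ell}f_v$, the last condition says that
\begin{equation}\label{eq:vanish}
h_u+\eps_0\sum_{v:\,u\to v}h_v\quad\text{vanishes to order at least $\ell$ at $x=u$, for all }u\notin Y .
\end{equation}

Suppose the nullity exceeds $m^2$. Requiring $\deg f_v\le\ell-m$ for all $v$ imposes at most $m(m-1)$ linear conditions, so some nonzero $f$ satisfies these as well. Let $\Sigma=\{v:f_v\ne0\}$ and $t=|\Sigma|$. The polynomials $h_v$ with $v\in\Sigma$ have distinct degrees. They are therefore linearly independent, and their Wronskian
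\[
\Delta=\det\bigl(h_v^{(j)}\bigr)_{0\le j<t,\ v\in\Sigma}
\]
is nonzero. Put $\sigma=\ell\sum_{v\in\Sigma}v-\binom t2$. Every term of the determinant is divisible by $x^\sigma$ and has degree at most $\sigma+t(\ell-m)$. So $\Delta$ has at most $t(\ell-m)$ nonzero roots, counted with multiplicity.

Since $\Sigma$ avoids $X$, there are $t$ vertices $u\notin Y$ with $\pi(u)\in\Sigma$. For each of them, the combination in~\eqref{eq:vanish} contains $h_{\pi(u)}$ with a nonzero coefficient. Substituting this combination for $h_{\pi(u)}$ multiplies $\Delta$ by a nonzero constant, and shows that $\Delta$ vanishes to order at least $\ell-t+1$ at $u$. This gives at least $t(\ell-t+1)>t(\ell-m)$ nonzero roots, a contradiction.

Finally, specialising $\eps$ cannot increase rank, so the bound also holds for $\Gamma[X,Y]$ over $\Q(\eps)$. \qed

\end{document}
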